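\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\def\endd{\hfill$\diamond$}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb Z_{\ge 0}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathbb M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\tP}{\tilde P}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\IH}{\operatorname{IH}}
\newcommand{\Gr}{\operatorname{Gr}}
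\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}
\title[Imaginary modules and Lapid's conjecture]{Imaginary modules and Lapid's conjecture on\\ parabolic Kazhdan--Lusztig polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Raising the Drinfeld polynomial of an imaginary module to the $m$-th power leads to a family of parabolic Kazhdan--Lusztig polynomials $\tP^{(m)}_{x,w}$, indexed by pairs of permutations. Lapid conjectured that, suitably normalized, they are polynomials with constant term $1$, are invariant under descents, and have degree $m\deg P_{x,w}$. We prove the invariance under descents and disprove the other three assertions. The degree formula fails for every $m\ge 2$, and for $m=2$ it fails already in $S_7$. Moreover, $\tP^{(2)}_{x,w}$ can have a pole of arbitrarily large order at the origin. All counterexamples come from one operation, which covers a pair of segments by a family of nested segments and resembles the construction of imaginary modules from snake modules.
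\end{abstract}

\maketitle

\section{Introduction}

A simple finite-dimensional module $V(\bs\pi)$ for a quantum loop algebra is real if its tensor square is simple, and imaginary otherwise. In the real case, $V(\bs\pi^m)$ is the $m$-th tensor power of $V(\bs\pi)$. In the imaginary case, first observed by Leclerc \cite{Lec}, it is only one simple factor of this power, and little is known about how it varies with $m$. In type $A$, the question is one about Kazhdan--Lusztig polynomials. The purpose of this paper is to decide a conjecture of Lapid which predicts that these polynomials depend on $m$ in a very regular way.

Let us recall how the conjecture arose. Lapid and M\'inguez \cite{LM18} determined which regular multisegments give real modules, and the answer is governed by smoothness of Schubert varieties. The geometric side of the reality problem has advanced considerably since then; see \cite{LM26,Dro}. On the imaginary side, Brito and Chari \cite{BC} and then Brito and Moura \cite{BM} constructed large families of imaginary modules inside tensor products of snake modules. To pass from $\bs\pi$ to $\bs\pi^m$, one replaces a permutation $w\in S_n$ by the permutation $\tilde w\in S_{mn}$ that moves $n$ blocks of size $m$ according to $w$. Letting $Y=(S_m)^n$, Lapid \cite{Lap} defined $\tP^{(m)}_{x,w}$ by
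\begin{equation}\tag{1}\label{e:def}
\sum_{t\in Y}\sgn(t)\,P_{\tilde xt,\tilde w}(q)=q^{\binom m2(\ell(w)-\ell(x))}\,\tP^{(m)}_{x,w}(q).
\end{equation}
He conjectured that this Laurent polynomial is a polynomial with constant term $1$, that it has the same invariance under descents as $P_{x,w}$, and that its degree is $m\deg P_{x,w}$. He checked this by computer for $mn\le 12$. If the Schubert variety of $w$ is smooth, then $\tP^{(m)}_{x,w}(1)=1$ by \cite{LM18}, and Gurevich \cite{Gur} obtained the corresponding identity of polynomials. That case concerns real modules. We know of no earlier result that goes against any part of the conjecture.

We show that only the invariance under descents is true (Theorem \ref{t:desc}). Theorem \ref{t:deg} gives pairs with
\begin{equation*}
\deg P_{x,w}=1\quad\text{and}\quad \deg\tP^{(m)}_{x,w}=\tfrac12m(m+1).
\end{equation*}
The smallest one is $x=1623457$, $w=6712345$, for which
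\begin{equation*}
P_{x,w}=1+4q\quad\text{and}\quad \tP^{(2)}_{x,w}=1+4q+14q^2+q^3.
\end{equation*}
For $m=2$, this is the first rank beyond the computations of \cite{Lap}. Our main result, Theorem \ref{t:pole}, gives a pair in $S_{20a}$, for each $a\ge1$, such that $q^{a(6-a)}$ occurs in $\tP^{(2)}_{x,w}$ with coefficient at least $9^a$. Thus, the constant term need not be $1$, and there are poles whose order grows quadratically with the rank.

The construction resembles that of \cite{BM}. There, imaginary modules are produced by putting nested pairs of segments in covering position with other segments, and the failure of reality is witnessed by a map that mixes the two factors of the tensor square. We cover a pair of segments by $b$ nested segments. For $b=2$, the resulting configuration is the socle of a tensor product of two snake modules of length two. What we exploit is again the mixing of factors: in the $m$-th power, the new segments allow the $2m$ copies of the covered pair to be redistributed. Proposition \ref{p:cover} makes this precise. It transfers multiplicities indexed by matrices with row and column sums $m$ to multiplicities indexed by matrices that are closer to being $m$ times a permutation matrix. Each application has bounded cost in degree. We then start from a matrix whose multiplicity has a degree that is too large by a quadratic amount, and make it twice a permutation matrix in a linear number of steps. No theorem of \cite{BM} is needed in the proofs. They rely on standard tools: weights of perverse sheaves, the decomposition theorem, and intersection forms.

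In Section \ref{s:main}, we fix notation and state the results. Section \ref{s:back} collects what we need about Hecke algebras and sheaves. Proposition \ref{p:cover} is proved in Section \ref{s:cover}, and the three theorems in Section \ref{s:thms}. In Section \ref{s:ex}, we compute the polynomials of Theorem \ref{t:deg} completely for $m=2$.

\section{Preliminaries and Main Statements}\label{s:main}

Permutations are written in one-line notation and composed as functions. We write $\ell$ for the length, $\le$ for the Bruhat order, and $w_0$ for the longest element of the symmetric group at hand. For Laurent polynomials $f$ and $g$, the notation $f\succeq g$ means that $f-g$ has nonnegative coefficients. The symbol $\diamond$ closes examples, remarks, and statements that are proved later.

\subsection{Blocks and Matrices}
Fix $m\ge1$ and divide $\{1,\dots,mn\}$ into $n$ consecutive blocks of size $m$. Let $Y\cong(S_m)^n$ be the subgroup of $S_{mn}$ preserving every block, and let $w_Y$ be its longest element. For $\sigma\in S_n$, define
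\begin{equation*}
\tilde\sigma(mi-j)=m\sigma(i)-j\quad (1\le i\le n,\ 0\le j<m)\qquad\text{and}\qquad \hat\sigma=\tilde\sigma w_Y=w_Y\tilde\sigma.
\end{equation*}
Note that $\ell(\tilde\sigma)=m^2\ell(\sigma)$.

Let $\M_n$ be the set of $n\times n$ matrices with entries in $\N$ whose row and column sums all equal $m$. To an element of $S_{mn}$ attach the matrix whose $(i,j)$ entry counts the members of block $i$ sent to block $j$. This identifies $Y\backslash S_{mn}/Y$ with $\M_n$. Let $\hat z$ be the longest element of the double coset $z\in\M_n$. We identify $\sigma\in S_n$ with the permutation matrix having its ones at $(i,\sigma(i))$, so that $\widehat{m\sigma}=\hat\sigma$. Set
\begin{equation}\label{e:r}
\cd(z,\sigma)=\ell(\hat\sigma)-\ell(\hat z)\qquad\text{and}\qquad r_i(z)=\sum_{j\ge k}z_{i,j}\,z_{i+1,k}\quad (1\le i<n).
\end{equation}
The number $r_i(z)\le m^2$ counts the inversions of $\hat z$ between the blocks of positions $i$ and $i+1$.

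\subsection{Multiplicities in the Hecke Algebra}
Let $\cH$ be the Hecke algebra of a symmetric group over $\Z[v^{\pm1}]$, with standard basis $H_w$ and $H_s^2=1+(v^{-1}-v)H_s$ for simple reflections $s$. The Kazhdan--Lusztig basis is
\begin{equation*}
C_w=\sum_{y\le w}v^{\ell(w)-\ell(y)}P_{y,w}(v^{-2})H_y.
\end{equation*}
For $h\in\cH$, define Laurent polynomials $\langle h:y\rangle$ by
\begin{equation*}
h=\sum_y\langle h:y\rangle(-v)\,C_y.
\end{equation*}
The inversion formula \cite[Theorem 3.1]{KL79} reads $\langle H_w:y\rangle=v^{\ell(w)-\ell(y)}P_{w_0w,w_0y}(v^{-2})$.

For $\sigma\in S_n$ and $z\in\M_n$, set
\begin{equation*}
D_\sigma=H_{\tilde\sigma}C_{w_Y}=C_{w_Y}H_{\tilde\sigma}\qquad\text{and}\qquad g_{z,\sigma}=\langle D_\sigma:\hat z\rangle.
\end{equation*}
Since $D_\sigma$ is both a left and a right multiple of $C_{w_Y}$, only the elements $C_{\hat z}$ occur in it. We have $D_\sigma=\sum_{t\in Y}v^{\ell(t)}H_{\hat\sigma t}$ and $\ell(\hat\sigma t)=\ell(\hat\sigma)-\ell(t)$. Hence,
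\begin{equation}\label{e:g}
g_{z,\sigma}=v^{\cd(z,\sigma)}\sum_{t\in Y}\sgn(t)\,P_{w_0\hat\sigma t,\,w_0\hat z}(v^{-2}).
\end{equation}
As $w_0\hat\sigma=\widetilde{w_0\sigma}$, a comparison with \eqref{e:def} gives
\begin{equation}\label{e:gP}
g_{m\tau,\sigma}=v^{md}\,\tP^{(m)}_{w_0\sigma,\,w_0\tau}(v^{-2}),\quad\text{where}\quad d=\ell(\sigma)-\ell(\tau)=\cd(m\tau,\sigma)/m^2.
\end{equation}
This vanishes unless $\tau\le\sigma$. The anti-automorphism $H_w\mapsto H_{w^{-1}}$ shows that, for the transposed matrix $z^{\rm t}$,
\begin{equation}\label{e:transp}
g_{z^{\rm t},\sigma^{-1}}=g_{z,\sigma}\qquad\text{and}\qquad \cd(z^{\rm t},\sigma^{-1})=\cd(z,\sigma).
\end{equation}

\subsection{Multisegments and Imaginary Modules}\label{ss:seg}
This subsection interprets the examples and is not used in the proofs. We follow the notation of \cite{BM} for segments. Fix integers $i_n<\dots<i_1<j_1<\dots<j_n$ and consider a quantum loop algebra of type $A$ and sufficiently large rank. For $w\in S_n$, let $\bs\pi_w$ be the Drinfeld polynomial of the multisegment $([i_{w(k)},j_k])_{1\le k\le n}$. The segments are nested if $w$ is the identity, and they form a ladder if $w=w_0$.

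By the Kazhdan--Lusztig formula for multisegments (see \cite{Hen}) and the duality of \cite{CP}, the coefficient of the Weyl module $W(\bs\pi_x^m)$ in the class of $V(\bs\pi_w^m)$ is
\begin{equation*}
(-1)^{m(\ell(w)-\ell(x))}\,\tP^{(m)}_{x,w}(1).
\end{equation*}
The matrix $mx$ is a sum of $m$ permutation matrices in only one way. Therefore, $\tP^{(m)}_{x,w}(1)=P_{x,w}(1)^m$ whenever $V(\bs\pi_w)$ is real.

\begin{ex}\label{ex:nest}
Let $w=(b+1,b+2,1,\dots,b)$. The multisegment consists of a nested pair and a family of $b$ nested segments, each of which covers both members of the pair. For $b=2$, it is $\bs s\diamond\bs s'$ for the ladders
\begin{equation*}
\bs s=([i_3,j_2],[i_1,j_4])\qquad\text{and}\qquad \bs s'=([i_4,j_1],[i_2,j_3]).
\end{equation*}
By \cite{BM}, $V(\bs\pi_w)$ is then the socle of the tensor product of the corresponding snake modules. Proposition \ref{p:m=2} and the criterion above show that $V(\bs\pi_w)$ is imaginary for $b=2,3,4,5$.\endd
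\end{ex}

\subsection{The Conjecture and the Main Theorems}

\begin{con}[Lapid \cite{Lap}]\label{c:lapid}
Let $x\le w$ in $S_n$ and $m\ge 1$.
\begin{enumerate}[(a)]
\item $\tP^{(m)}_{x,w}$ is a polynomial.
\item Its constant term is $1$.
\item $\tP^{(m)}_{xs,w}=\tP^{(m)}_{x,w}$ for every simple reflection $s$ such that $ws<w$.
\item $\deg\tP^{(m)}_{x,w}=m\deg P_{x,w}$.\endd
\end{enumerate}
\end{con}

\begin{thm}\label{t:desc}
Part (c) of Conjecture \ref{c:lapid} is true.\endd
\end{thm}

\begin{thm}\label{t:deg}
Let $b>m^2$ and consider the elements
\begin{equation}\label{e:xw}
x=(1,b+1,2,\dots,b,b+2)\qquad\text{and}\qquad w=(b+1,b+2,1,\dots,b)
\end{equation}
of $S_{b+2}$. Then $P_{x,w}=1+(b-1)q$, while the leading term of $\tP^{(m)}_{x,w}$ is
\begin{equation*}
\binom{b-1}{m^2}\,q^{m(m+1)/2}.
\end{equation*}
In particular, part (d) of Conjecture \ref{c:lapid} is false for every $m\ge2$.\endd
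\end{thm}

\begin{thm}\label{t:pole}
For every $a\ge1$, there exist $x\le w$ in $S_{20a}$ such that
\begin{equation*}
\tP^{(2)}_{x,w}\succeq 9^a\,q^{a(6-a)}.
\end{equation*}
In particular, part (b) of Conjecture \ref{c:lapid} is false in $S_{120}$, part (a) is false in $S_{140}$, and the order of the pole of $\tP^{(2)}_{x,w}$ at $q=0$ is unbounded.\endd
\end{thm}

\begin{rem}
The permutations in Theorem \ref{t:pole} are constructed explicitly, but we have not tried to minimize the rank. We treat parts (a) and (b) only for $m=2$. Our examples also leave open the special case of (d) which says that $\tP^{(m)}_{x,w}=1$ exactly when $P_{x,w}=1$.\endd
\end{rem}

\subsection{Covering a Pair of Rows}
Fix $b\ge1$ and $1\le i<n$. For $\sigma\in S_n$, define $\gamma_i\sigma\in S_{n+b}$ by
\begin{equation*}
\gamma_i\sigma=(\sigma(1),\dots,\sigma(i-1),\ n+b,\ \sigma(i),\ n+b-1,\dots,n+1,\ \sigma(i+1),\dots,\sigma(n)).
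\end{equation*}
For $z\in\M_n$, define $\Gamma_iz\in\M_{n+b}$ in two steps. Regard each row as a multiset of $m$ column indices.
\begin{enumerate}[(i)]
\item Pool rows $i$ and $i+1$. Put the $m$ largest indices in row $i$ and the $m$ smallest in row $i+1$.
\item Append $b$ new columns and insert $b$ new rows immediately after row $i+1$. The $k$-th new row consists of $m$ copies of the index $n+b+1-k$.
\end{enumerate}
In the language of Section \ref{ss:seg}, step (i) nests the segments of the two rows, and step (ii) adds $m$ copies of a nested family that covers them.

\begin{prop}\label{p:cover}
Let $z\in\M_n$, $\sigma\in S_n$, and $r=r_i(z)$. Then,
\begin{equation*}
g_{\Gamma_iz,\gamma_i\sigma}\succeq\binom{b-1}{r}v^{bm-r}\,g_{z,\sigma}\succeq0\qquad\text{and}\qquad
\cd(\Gamma_iz,\gamma_i\sigma)=\cd(z,\sigma)+bm^2+r.
\end{equation*}\endd
\end{prop}

\section{Further Background and Technical Results}\label{s:back}

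\subsection{Weights and Multiplicities}
We use complexes of mixed Hodge modules on complex varieties \cite{Sai}, with a square root $(\frac12)$ of the Tate twist adjoined. Intersection complexes are normalized to be perverse and pure of weight $0$. For a complex $\cF$ and a simple perverse sheaf $\mathcal L$, set
\begin{equation*}
\langle\cF:\mathcal L\rangle=\sum_{i,k}(-1)^i\,[\operatorname{gr}^W_k{}^p\!H^i(\cF):\mathcal L]\,v^{-k},
\end{equation*}
the multiplicities being those of the underlying perverse sheaves. This is additive in $\cF$, and the twist $(\frac12)$ multiplies it by $v$.

Let $G$ be a general linear group and $B$ its upper triangular Borel subgroup. Let $\Delta_w$ be the extension by zero of the intersection complex of the cell $BwB/B$, and $\IC_w$ the intersection complex of its closure. Taking stalks defines an additive map $\ch$ from Schubert constructible complexes to $\cH$ such that
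\begin{equation*}
\ch\Delta_w=H_w,\qquad \ch\cF(\tfrac12)=-v\ch\cF,\qquad \ch\IC_w=C_w;
\end{equation*}
see \cite{KL80,Tan}. In particular,
\begin{equation}\label{e:dict}
\langle\ch\cF:w\rangle=\langle\cF:\IC_w\rangle.
\end{equation}

\subsection{Parabolic Subgroups}
Let $W_I$ be a standard parabolic subgroup of the symmetric group, with Hecke algebra $\cH_I$ and corresponding subgroup $P_I\subseteq G$. The following positivity is standard. It concerns the hybrid bases of \cite{GH}; see also \cite{MS}.

\begin{lem}\label{l:pos}
If $y\in W_I$ and $u$ is shortest in $W_Iu$, then $\langle C_yH_u:w\rangle\in\N[v]$ for all $w$.
\end{lem}

\begin{proof}
Let $j:P_IuB/B\to G/B$ be the inclusion, and let $p:P_IuB/B\to P_I/B$ be the natural affine bundle, whose fibers have dimension $\ell(u)$. Comparing stalks, we get
\begin{equation}\label{e:hybrid}
C_yH_u=\ch\bigl(j_!\,p^*\IC_y[\ell(u)](\ell(u)/2)\bigr).
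\end{equation}
The map $j$ is affine, because its pullback to $G$ is also the pullback of the inclusion of a Schubert cell of $P_I\backslash G$. Hence, the complex in \eqref{e:hybrid} is perverse, and its weights are at most $0$. Now use \eqref{e:dict}.
\end{proof}

Taking $W_I=Y$, $y=w_Y$, and $u=\tilde\sigma$, we see that $g_{z,\sigma}\in\N[v]$.

If $d$ is shortest in $dW_I$, let $\cH_{<d}$ be the sum of the spaces $H_{d'}\cH_I$ over the shortest coset representatives $d'<d$. It is spanned by the elements $C_{d'\mu}$ with $d'<d$ and $\mu\in W_I$. The well-known equality $P_{d\mu,d\lambda}=P_{\mu,\lambda}$ for $\mu,\lambda\in W_I$ says that
\begin{equation}\label{e:top}
C_{d\lambda}\in H_dC_\lambda+\cH_{<d}.
\end{equation}
It follows that
\begin{equation}\label{e:top'}
\langle H_dh+h':d\lambda\rangle=\langle h:\lambda\rangle\quad\text{for}\quad h\in\cH_I,\ h'\in\cH_{<d}.
\end{equation}
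We also need induction of cells \cite{Geck}: if a left ideal $\mathcal I\subseteq\cH_I$ is spanned by Kazhdan--Lusztig basis elements, then
\begin{equation}\label{e:cells}
\cH\,\mathcal I=\operatorname{span}\{C_{d\lambda}: d\text{ shortest in }dW_I,\ C_\lambda\in\mathcal I\}.
\end{equation}

\subsection{Invertibility Loci}
Let $\varphi$ be a map between two vector bundles of rank $m$ on a variety $X$, and let $j$ be the inclusion of the locus where $\varphi$ is invertible. Let $\rho_k:X_k\to X$ be the proper map whose fiber at a point is the Grassmannian of $k$-dimensional subspaces of the kernel. Set
\begin{equation*}
\cR_k=\rho_{k*}\Q[-k^2](-k^2/2).
\end{equation*}

\begin{lem}\label{l:inv}
In the Grothendieck group, $[j_!\Q]=\sum_{k=0}^m[\cR_k(k/2)]$.
\end{lem}

\begin{proof}
On the locus where the kernel has dimension $c$, the map $\rho_k$ is a Grassmann bundle. Its cohomology sheaves are constant and of Tate type. So the claim reduces to the identity $\sum_k(-1)^kq^{\binom k2}\genfrac[]{0pt}{}{c}{k}_q=\delta_{c,0}$ for Gaussian binomials.
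\end{proof}

Let $A=\mathbb C^{2m}$, and let $A^-$ and $A^+$ be spanned by the first $m$ and the last $m$ basis vectors, respectively. If $\lambda\in S_{2m}$ is longest in $\lambda(S_m\times S_m)$, then $\IC_\lambda$ is, up to normalization, the pullback of the intersection complex of a Schubert variety
\begin{equation*}
X_\lambda\subseteq\Gr(m,A)\quad\text{of dimension}\quad r(\lambda)=\ell(\lambda)-m(m-1).
\end{equation*}
Let $\lambda_k$ be the element $\hat z$ for the matrix $z\in\M_2$ with diagonal entries $k$. Then $X_{\lambda_k}$ consists of the subspaces $K$ with $\dim(K\cap A^-)\ge k$, and $r(\lambda_k)=m^2-k^2$.

Apply Lemma \ref{l:inv} to the map $A^-\to A/K$ on $\Gr(m,A)$. Here $\rho_k$ is a small resolution of $X_{\lambda_k}$, since $2k(c-k)<c^2-k^2$ for $c>k$. For the nontrivial element $s\in S_2$, we obtain the familiar formula
\begin{equation}\label{e:rick}
D_s=\sum_{k=0}^m(-v)^k\,C_{\lambda_k}.
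\end{equation}

\subsection{Euler Classes}
The next lemma is an instance of the description of multiplicities by intersection forms \cite{dCM,JMW}. Let $\delta$ denote the skyscraper sheaf at the origin of a vector space $S$.

\begin{lem}\label{l:euler}
Let $Z$ be a projective variety of pure dimension, and let $\cE$ be a vector bundle of rank $e$ on $Z$. Let $\pi:\cE\to S$ be a proper map such that $\pi^{-1}(0)$ is the zero section, and set $c=\dim Z-e$. Then,
\begin{equation*}
\langle\pi_*\IC_{\cE}:\delta\rangle=\sum_{i=-c}^{c}(-v)^{-i}\,\rk\bigl(c_e(\cE):\IH^{c+i}(Z)\to\IH^{c+i+2e}(Z)\bigr),
\end{equation*}
where the sum is empty if $c<0$.
\end{lem}

\begin{proof}
The complex $\pi_*\IC_{\cE}$ is pure of weight $0$. By the decomposition theorem, it is a sum of shifted simple perverse sheaves. For each of these other than $\delta$, the map from the costalk to the stalk at $0$ is zero on cohomology, by the support conditions. Hence, the multiplicity of $\delta[-i]$ is the rank in degree $i$ of this map for $\pi_*\IC_{\cE}$. By proper base change and the Thom isomorphism, it is the map in the statement. Its source or its target vanishes unless $|i|\le c$.
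\end{proof}

\section{Proof of Proposition \ref{p:cover}}\label{s:cover}

\subsection{The Case of Two Rows}
We first work in $S_{(b+2)m}$. Set
\begin{equation*}
u_0=(b+2,1,b+1,\dots,3,2)\in S_{b+2}.
\end{equation*}
Let $w_F$ be the longest element of the group $(S_m)^b$ acting on the last $b$ blocks, and let $y_0$ be the longest element of $S_{2m}\times S_{bm}$. For $\lambda\in S_{2m}$ longest in $\lambda(S_m\times S_m)$, define
\begin{equation*}
h_\lambda=\langle C_{\lambda w_F}H_{\tilde u_0}:y_0\rangle.
\end{equation*}

\begin{prop}\label{p:local}
If $r=r(\lambda)$, then $h_\lambda\in\binom{b-1}{r}v^{bm-r}+v^{bm-r+1}\Z[v]$.\endd
\end{prop}

The proof occupies the next three subsections.

\subsection{A Transversal Slice}
Write $\mathbb C^{(b+2)m}=A\oplus F$, where $F=F_1\oplus\dots\oplus F_b$ and $F_j$ is spanned by the basis vectors of block $j+2$. Let $V^0_\bullet$ be the coordinate flag of $y_0$. The opposite Schubert cell through this flag is
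\begin{equation*}
S=\Hom(A,F),\qquad f\mapsto V_\bullet=(1+f)V^0_\bullet.
\end{equation*}
It is transversal to the Schubert stratification. Restriction to $S$, suitably shifted and twisted, sends $\IC_{y_0}$ to $\delta$. It sends every other $\IC_w$ to zero or to an intersection complex with support of positive dimension. Therefore, $h_\lambda$ is the multiplicity of $\delta$ in the restriction of the complex \eqref{e:hybrid}, taken with $W_I=S_{2m}\times(S_m)^b$, $y=\lambda w_F$, and $u=\tilde u_0$.

Let us find $U=S\cap P_I\tilde u_0B/B$. The images in $F$ of $V_m$ and of $V_{(j+2)m}$ are, respectively,
\begin{equation*}
f(A^+)\qquad\text{and}\qquad f(A)+F_{b-j+1}+\dots+F_b\quad(0\le j\le b).
\end{equation*}
The form of $u_0$ shows that $V_\bullet$ lies in $P_I\tilde u_0B/B$ exactly when two conditions hold. First, $f(A^+)=f(A)$ has dimension $m$. Second, for $0\le j<b$, the image of $V_{(j+2)m}$ is complementary to $F_1+\dots+F_{b-j-1}$. Given the first condition, the second says that $f(A)$ projects isomorphically to each $F_j$. Writing $f_j$ for the components of $f$, we get
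\begin{equation*}
U=\{f:\rk f=\rk f|_{A^+}=\rk f_1=\dots=\rk f_b=m\}.
\end{equation*}
For $f\in U$, the $m$-dimensional member of the flag induced on $A$ is $V_{2m}\cap A=\ker f$.

Consider the vector bundle
\begin{equation*}
X=\{(K,f)\in\Gr(m,A)\times S: K\subseteq\ker f\},
\end{equation*}
with its projections $p:X\to\Gr(m,A)$ and $\pi:X\to S$. The map $\pi$ is proper. It identifies $U$ with the open subset $j:U\to X$ on which the $b+1$ maps
\begin{equation}\label{e:maps}
A^+\to A/K\qquad\text{and}\qquad f_l:A/K\to F_l\quad(1\le l\le b)
\end{equation}
are invertible. We conclude that
\begin{equation}\label{e:slice}
h_\lambda=\bigl\langle\pi_*\bigl(j_!\Q\otimes p^*\IC_{X_\lambda}[bm^2](bm^2/2)\bigr):\delta\bigr\rangle.
\end{equation}

\subsection{Expansion in Pure Complexes}\label{ss:exp}
Apply Lemma \ref{l:inv} to each map in \eqref{e:maps}. Denote the corresponding indices by $k$ and $m-s_1,\dots,m-s_b$, and set $\bs s=(s_1,\dots,s_b)$. Let $Z_{k,\bs s}$ be the variety of tuples of subspaces $(K,K_0,K_1,\dots,K_b)$ of $A$ such that
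\begin{equation*}
K\in X_\lambda,\qquad K_0\subseteq K\cap A^+,\quad \dim K_0=k,\qquad K\subseteq K_l,\quad \dim A/K_l=s_l.
\end{equation*}
On it, consider the bundle
\begin{equation*}
\cE_{k,\bs s}=\bigoplus_{l=1}^b\Hom(A/K_l,F_l).
\end{equation*}
It has rank $m\sum s_l$ and maps properly to $S$, with the zero section as the fiber over $0$.

The smooth variety of pairs $(K,K_0)$, with no Schubert condition on $K$, maps to $\Gr(m,A)$ equivariantly for the lower triangular Borel subgroup. So this map is transversal to the Schubert stratification. The choice of the $K_l$ is a smooth fibration. Thus, $Z_{k,\bs s}$ is empty or of pure dimension $r-k^2+\sum s_l(m-s_l)$, and the normalized pullback of $\IC_{X_\lambda}$ is its intersection complex. By the projection formula, \eqref{e:slice} becomes
\begin{equation}\label{e:sum}
h_\lambda=\sum_{k,\bs s}v^{\,bm+k-\sum s_l}\ \langle\pi_*\IC_{\cE_{k,\bs s}}:\delta\rangle.
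\end{equation}
Lemma \ref{l:euler} applies to each term, with
\begin{equation}\label{e:c}
c=r-k^2-\sum_l s_l^2.
\end{equation}

\subsection{The Lowest Term}
By \eqref{e:c}, every exponent of $v$ in the term $(k,\bs s)$ of \eqref{e:sum} is at least
\begin{equation*}
bm-r+(k^2+k)+\sum_l(s_l^2-s_l).
\end{equation*}
This is at least $bm-r$. Equality holds only if $k=0$ and all $s_l\le1$. Assume this, and let $t=\sum s_l$. Then $c=r-t$, and the term vanishes if $t>r$.

Suppose $t\le r$. The variety $Z=Z_{0,\bs s}$ is a fiber product over $X_\lambda$ of $t$ bundles of projective spaces $\mathbb P^{m-1}$. So it is irreducible, and its top intersection cohomology is one-dimensional. Put $\eta=c_1(A/K)$, and $\eta_l=c_1(A/K_l)$ when $s_l=1$. The Euler class of $\cE_{0,\bs s}$ is $\pm\prod\eta_l^m$. The pushforward of $\eta_l^m$ along the $l$-th projective bundle is $\eta$. Hence,
\begin{equation*}
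\int_Z\eta^{r-t}\prod_{s_l=1}\eta_l^m=\int_{X_\lambda}\eta^r\ne0,
\end{equation*}
because $\eta$ is ample. The map of Lemma \ref{l:euler} for $i=c$ therefore has rank $1$. So this term contributes $(-1)^{r-t}$ to the coefficient of $v^{bm-r}$. Summing over $\bs s$, that coefficient is
\begin{equation*}
\sum_{t=0}^r(-1)^{r-t}\binom bt=\binom{b-1}{r}.
\end{equation*}
This proves Proposition \ref{p:local}.\qed

\subsection{The General Case}
We now work in $S_{(n+b)m}$, and $w_F$ again refers to the last $b$ blocks. Let $u\in S_{n+b}$ be the image of the identity under $\gamma_i$. Then $\gamma_i\sigma=\sigma u$, and $u$ is shortest in $S_nu$. Hence,
\begin{equation}\label{e:D}
D_{\gamma_i\sigma}=D_\sigma C_{w_F}H_{\tilde u}=\sum_{y\in\M_n}g_{y,\sigma}(-v)\,C_{\hat yw_F}H_{\tilde u}.
\end{equation}
The element $\tilde u$ is shortest in its coset for $S_{mn}\times(S_m)^b$. By Lemma \ref{l:pos}, all the terms contribute nonnegatively to $g_{\Gamma_iz,\gamma_i\sigma}$. Keeping only $y=z$, we get
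\begin{equation}\label{e:keep}
g_{\Gamma_iz,\gamma_i\sigma}\succeq g_{z,\sigma}\,\langle C_{\hat zw_F}H_{\tilde u}:\widehat{\Gamma_iz}\rangle.
\end{equation}

Let $W_I\cong S_{2m}$ act on the blocks $i,i+1$, and let $W_J\cong S_{(b+2)m}$ act on the blocks $i,\dots,i+b+1$. We regard $\tilde u_0$ and $y_0$ as elements of $W_J$. Write $\hat z=d\lambda$ with $\lambda\in W_I$ and $d$ shortest in $dW_I$, and note that $r(\lambda)=r$. Set
\begin{equation*}
\kappa=(1,\dots,i+1,\ n+1,\dots,n+b,\ i+2,\dots,n).
\end{equation*}
The following facts are immediate from the one-line notation.
\begin{enumerate}[(i)]
\item We have $\tilde u=\tilde\kappa\tilde u_0$ and $\widehat{\Gamma_iz}=d\tilde\kappa y_0$, and the lengths add in both products.
\item If $d'\in S_{mn}$ is shortest in $d'W_I$, then $d'\tilde\kappa$ is shortest in $d'\tilde\kappa W_J$. If also $d'<d$, then $d'\tilde\kappa<d\tilde\kappa$.
\item $H_{\tilde\kappa}$ commutes with $\cH_I$, and $C_{w_F}H_{\tilde\kappa}=H_{\tilde\kappa}C_{w_F'}$, where $w_F'$ is the copy of $w_F$ on the last $b$ blocks of $W_J$.
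\end{enumerate}
Apply \eqref{e:top} to $C_{\hat z}$ and move $H_{\tilde\kappa}$ to the left. This gives
\begin{equation*}
C_{\hat zw_F}H_{\tilde u}\in H_{d\tilde\kappa}\,C_{\lambda w_F'}H_{\tilde u_0}+\cH_{<d\tilde\kappa},
\end{equation*}
where the last space is taken with respect to $W_J$. By \eqref{e:top'}, the last factor in \eqref{e:keep} is $h_\lambda$. It has nonnegative coefficients by Lemma \ref{l:pos}, so Proposition \ref{p:local} yields the first claim of Proposition \ref{p:cover}.

For the second claim, (i) gives
\begin{align*}
\ell(\widehat{\gamma_i\sigma})&=\ell(\hat\sigma)+\ell(\tilde\kappa)+m^2\left(\tbinom b2+b+1\right)+b\tbinom m2,\\
\ell(\widehat{\Gamma_iz})&=\ell(\hat z)+\ell(\tilde\kappa)+(m^2-r)+\tbinom{bm}2.
\end{align*}
Since $\binom{bm}2=m^2\binom b2+b\binom m2$, the difference is $\cd(z,\sigma)+bm^2+r$.\qed

\section{Proofs of the Main Theorems}\label{s:thms}

\subsection{Proof of Theorem \ref{t:desc}}
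Let $s=(i,i+1)$. By \eqref{e:gP}, we must show that
\begin{equation}\label{e:desc}
g_{m\tau,\sigma s}=v^m g_{m\tau,\sigma}\quad\text{whenever}\quad \sigma s>\sigma\ \text{ and }\ \tau s>\tau.
\end{equation}
Let $W_I\cong S_{2m}$ act on the blocks $i,i+1$. Let $\mathcal I\subseteq\cH_I$ be spanned by the $C_\lambda$ such that $\lambda$ has a decreasing subsequence of length greater than $m$. It is an ideal, since the two-sided cell order of a symmetric group is the dominance order on Robinson--Schensted shapes \cite{Geck2}.

The permutation $\lambda_k$ has a decreasing subsequence of length $2m-k$. So $C_{\lambda_k}\in\mathcal I$ for $k<m$. As $\lambda_m$ is the longest element of $S_m\times S_m$, \eqref{e:rick} implies
\begin{equation*}
D_{\sigma s}\in(-v)^mD_\sigma+\cH\,\mathcal I.
\end{equation*}
Since $\tau s>\tau$, the component of $\hat\tau$ in $W_I$ is $\lambda_m$, and $C_{\lambda_m}\notin\mathcal I$. By \eqref{e:cells}, $C_{\hat\tau}$ does not occur in any element of $\cH\,\mathcal I$. This proves \eqref{e:desc}.\qed

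\subsection{Proof of Theorem \ref{t:deg}}
Let $s$ be the nontrivial element of $S_2$, and set
\begin{equation*}
\sigma=\gamma_1s=(b+2,2,b+1,\dots,3,1)\qquad\text{and}\qquad\tau=(2,1,b+2,\dots,3).
\end{equation*}
Then $w_0\sigma=x$, $w_0\tau=w$, $\hat\tau=y_0$, and $\ell(\sigma)-\ell(\tau)=b+1$. Combining \eqref{e:gP}, \eqref{e:rick}, and \eqref{e:D}, we get
\begin{equation}\label{e:family}
v^{m(b+1)}\,\tP^{(m)}_{x,w}(v^{-2})=\sum_{k=0}^mv^kh_{\lambda_k}.
\end{equation}
By Proposition \ref{p:local}, the exponents in the $k$-th summand are at least $bm-m^2+k^2+k$. So the lowest term of the sum is $\binom{b-1}{m^2}v^{bm-m^2}$, which is nonzero because $b>m^2$. This gives the stated leading term of $\tP^{(m)}_{x,w}$.

The same computation with $m=1$ shows that $P_{x,w}$ has leading term $(b-1)q$. Its constant term is $1$, and the theorem follows.\qed

\subsection{A Multiplicity of Large Degree}
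For the rest of this section, $m=2$ and $n=4a$. Let
\begin{equation*}
\sigma=(2a+1,\dots,4a,1,\dots,2a)\in S_n\qquad\text{and}\qquad z=\operatorname{Id}+\sigma\in\M_n.
\end{equation*}

\begin{lem}\label{l:seed}
We have $\cd(z,\sigma)=4a^2$ and $g_{z,\sigma}\succeq v^{4a^2}$.
\end{lem}

\begin{proof}
The values of $\hat z$ and $\hat\sigma$ at the positions $2j-1,2j$ are as follows:
\begin{equation*}
\begin{array}{c|c|c}
&\hat z&\hat\sigma\\ \hline
j\le2a&(2j+4a,\ 2j)&(2j+4a,\ 2j+4a-1)\\
j>2a&(2j-1,\ 2j-4a-1)&(2j-4a,\ 2j-4a-1)
\end{array}
\end{equation*}
In $\hat z$, each of the $2a$ entries $2j+4a$ precedes $4a+1$ smaller entries. The entries $2j$ with $j\le 2a$ precede $j$ smaller ones, and the entries $2j-1$ with $j>2a$ precede $4a-j+1$ smaller ones. There are no other inversions, so $\ell(\hat z)=12a^2+4a$. Since $\ell(\hat\sigma)=16a^2+4a$, the first claim follows.

The Bruhat order on the elements $\hat y$, $y\in\M_n$, is given by comparing the corner sums $\sum_{i\le k,\,j>l}y_{ij}$. These sums are linear in $y$, and those of $\operatorname{Id}$ are at most those of $\sigma$. Hence, $\hat z\le\hat\sigma$.

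Let $t_j=(2j-1,2j)$. We claim that $\hat z\not\le\hat\sigma t_j$. If $j\le2a$, the largest of the first $2j-1$ entries is $2j+4a$ for $\hat z$, but only $2j+4a-1$ for $\hat\sigma t_j$. If $j>2a$, the smallest entry in positions $\ge 2j$ is $2j-4a-1$ for $\hat z$, but $2j-4a$ for $\hat\sigma t_j$. Either comparison proves the claim.

Every $t\ne1$ in $Y$ satisfies $\hat\sigma t\le\hat\sigma t_j$ for some $j$. So only $t=1$ contributes to \eqref{e:g}, and
\begin{equation*}
g_{z,\sigma}=v^{4a^2}P_{w_0\hat\sigma,w_0\hat z}(v^{-2}).
\end{equation*}
This Kazhdan--Lusztig polynomial has constant term $1$ and nonnegative coefficients.
\end{proof}

\subsection{Proof of Theorem \ref{t:pole}}
Take $b=4$. Group the rows and the columns of $z$ into the consecutive pairs $\{2j-1,2j\}$, $1\le j\le2a$. We shall apply Proposition \ref{p:cover} once to each pair of rows and once to each pair of columns. In each round, we use $i=n-1,n-3,\dots,1$ in this order, so that the rows still to be treated keep their indices.

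Consider a pair of rows of $z$. It meets exactly two pairs of columns, and each of these two $2\times2$ submatrices is the identity. By \eqref{e:r}, we have $r_i=1$. Step (i) in the definition of $\Gamma_i$ moves both entries of the right submatrix to the upper row, and both entries of the left submatrix to the lower row. Let $(z',\sigma')$ be the result of applying $(\Gamma_i,\gamma_i)$ to all $2a$ pairs of rows. By Proposition \ref{p:cover},
\begin{equation*}
g_{z',\sigma'}\succeq(3v^7)^{2a}\,g_{z,\sigma}\qquad\text{and}\qquad \cd(z',\sigma')=\cd(z,\sigma)+34a.
\end{equation*}

In $z'$, each of the original pairs of columns meets exactly two rows, and the corresponding $2\times2$ submatrix has all entries equal to $1$. Every new column has a single nonzero entry, equal to $2$. Pass to $((z')^{\rm t},(\sigma')^{-1})$ using \eqref{e:transp}, and apply $(\Gamma_i,\gamma_i)$ for the same values of $i$. This time $r_i=3$. Step (i) replaces each submatrix of ones by the matrix with entries $2$ on the antidiagonal and zeros elsewhere. The result is therefore a pair $(2\tau,\sigma'')$, where $\tau$ and $\sigma''$ are permutations of
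\begin{equation*}
n+4a\cdot b=20a
\end{equation*}
letters. Proposition \ref{p:cover} gives
\begin{equation*}
g_{2\tau,\sigma''}\succeq(v^5)^{2a}\,g_{z',\sigma'}\qquad\text{and}\qquad \cd(2\tau,\sigma'')=\cd(z',\sigma')+38a.
\end{equation*}

Together with Lemma \ref{l:seed}, the two rounds yield
\begin{equation*}
g_{2\tau,\sigma''}\succeq9^a\,v^{4a^2+24a}\qquad\text{and}\qquad \ell(\sigma'')-\ell(\tau)=\tfrac14(4a^2+72a)=a^2+18a.
\end{equation*}
Let $x=w_0\sigma''$ and $w=w_0\tau$. Then $x\le w$, because $g_{2\tau,\sigma''}\ne0$. By \eqref{e:gP},
\begin{equation*}
\tP^{(2)}_{x,w}(v^{-2})=v^{-2a^2-36a}\,g_{2\tau,\sigma''}\succeq9^a\,v^{2a^2-12a}.
\end{equation*}
Setting $q=v^{-2}$ proves the inequality. The remaining statements follow by taking $a=6$, $a=7$, and $a\to\infty$.\qed

\section{An Explicit Family}\label{s:ex}

\subsection{The Case $m=2$}
For $m=2$, every term of the expansion in Section \ref{ss:exp} is a Schubert problem for lines in $\mathbb P^3$ and can be evaluated.

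\begin{prop}\label{p:m=2}
For $b\ge1$ and $x,w$ as in \eqref{e:xw},
\begin{equation*}
\tP^{(2)}_{x,w}=1+(b-1)q+\left(\tbinom b3+b-1\right)q^2+\tbinom{b-1}4q^3.
\end{equation*}
\end{prop}

\begin{proof}
Substitute \eqref{e:sum} into \eqref{e:family}, and replace each $X_{\lambda_k}$ by its small resolution. We obtain $v^{2b}$ times a sum over $b+2$ indices in $\{0,1,2\}$. Two of the indices enter with weight $v$ per unit, and the other $b$ with weight $v^{-1}$ per unit.

In each term, $Z$ is smooth. The ranks in Lemma \ref{l:euler} are those of the intersection pairing on the image of $H^*(Z)\to H^*(T)$, where $T$ is the zero locus of a general section of the globally generated bundle $\cE^\vee$. The variety $T$ is described by $b+2$ general lines in $\mathbb P^3$, one for each index. An index $2$ forces the line $K$ to equal the corresponding line. An index $1$ asks $K$ to meet it, and records a common point or a common plane.

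If some index is $2$, all the others must vanish, and $T$ is a point. These terms add up to $2v^2+bv^{-2}$. Otherwise, let $t\le4$ be the number of indices equal to $1$. The variety $T$ and the factor $I_t$ given by Lemma \ref{l:euler} are as follows:
\begin{equation*}
\begin{array}{c|c|c}
t&T&I_t\\ \hline
0&\Gr(2,4)&v^4+v^2+2+v^{-2}+v^{-4}\\
1&\text{a $\mathbb P^2$-bundle over }\mathbb P^1&-(v^3+2v+2v^{-1}+v^{-3})\\
2&\mathbb P^1\times\mathbb P^1&v^2+2+v^{-2}\\
3&\mathbb P^1&-(v+v^{-1})\\
4&\text{two points}&1
\end{array}
\end{equation*}
Indeed, for $t=0$ we have $T=Z$. For $1\le t\le3$, the cohomology of $T$ is generated by the Pl\"ucker class and the class of one recorded point or plane, so restriction is surjective. For $t=4$, its image consists of the constants.

Let $e_t$ be the coefficient of $\xi^t$ in $(1+v\xi)^2(1+v^{-1}\xi)^b$. Expanding, we find
\begin{equation*}
2v^2+bv^{-2}+\sum_{t=0}^4e_tI_t=v^2+(b-1)+\left(\tbinom b3+b-1\right)v^{-2}+\tbinom{b-1}4v^{-4}.
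\end{equation*}
By \eqref{e:family}, the left-hand side is $v^2\tP^{(2)}_{x,w}(v^{-2})$.
\end{proof}

\begin{ex}
The first cases are:
\begin{equation*}
\begin{array}{c|c|c|l|l}
b&x&w&P_{x,w}&\tP^{(2)}_{x,w}\\ \hline
2&1324&3412&1+q&1+q+q^2\\
3&14235&45123&1+2q&1+2q+3q^2\\
4&152346&561234&1+3q&1+3q+7q^2\\
5&1623457&6712345&1+4q&1+4q+14q^2+q^3
\end{array}
\end{equation*}
The first three lie in the range $mn\le12$ and obey Conjecture \ref{c:lapid}. The cubic term in the last line appears because five general lines in $\mathbb P^3$ have no common transversal. The alternating sum that cancels this term for $b\le4$ is then cut short.\endd
\end{ex}

\end{document}
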